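# Coverage as Association: A Simple Proof of the Coverage Theorem for User-Centric $K$-Tier HetNets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saha, Afshang and Dhillon derived the downlink coverage probability of a $K$-tier heterogeneous cellular network (HetNet) in which users cluster around base stations (BSs). We give a simpler proof of their theorem, with every factor evaluated and with noise, shadowing, closed access tiers and a general cluster distribution all retained. We attach one independent random multiplier to each BS and show that coverage in the original network is, up to a constant factor, association in the resulting auxiliary network. What remains is to find which of several independent random variables is the largest. The only computation made with a Poisson process is the probability that a set is empty. The proof needs neither the probability generating functional, nor the Campbell–Mecke formula, nor the law of the interferers given the serving BS.

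## I. Introduction

Small cells are placed where users gather, so the locations of users and BSs in a HetNet are correlated. Saha, Afshang and Dhillon [1] captured this by placing user clusters around the BSs of a $K$-tier Poisson point process (PPP) model. Their main result, [1, Theorem 1], expresses the coverage probability of a clustered user through the association probabilities, the serving distance distributions and three kinds of Laplace transforms of interference. These components are derived one at a time, and combining them requires the joint law of the interferers after the serving BS has been selected. The goal of this paper is to obtain the theorem and all its components from one elementary calculation.

### A. Related Works

Existing derivations follow two main directions. The first conditions on the serving BS. It was developed for one tier in [2] and for several tiers in [3]; see [4] for a tutorial. One finds the association probability and the serving distance, describes the remaining BSs as PPPs outside exclusion discs, and applies the probability generating functional (PGFL). The proof in [1] is of this kind. Its last step is short, but it uses the conditional independence of the interference terms and leaves the factors to five lemmas. The later analyses of clustered BSs in [5], [6] use the same steps, given the parent processes. Mapping the network to a process of propagation losses on the half-line [7], [8] simplifies the bookkeeping, but the coverage proof of [7, Theorem 8] still conditions on the first point.

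The second direction sums over all candidate servers and evaluates a sum-product functional by the Campbell–Mecke formula and the PGFL. It was applied to clustered users under max-SIR association in [9]. It adapts to the association rule of [1] by putting an indicator in the product.

We borrow three ideas. Lemma 1 below is the propagation invariance of [7], [8], which we reprove. The product form of the success probability under Rayleigh fading is standard [5], [10], and reading such a product as the void probability of a thinned process is a familiar device. Working with the total received power, server included, has a precedent in [11]. We are not aware of an earlier use of the auxiliary network introduced here.

### B. Contributions and Outcomes

*1) Reduction of coverage to association.* We give each BS a score, drawn without reference to the serving BS. One comparison of scores accounts for both the exclusion disc and the interference. The server is scored by the same rule as every other open access BS, so it never has to be removed from its point process.

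*2) Downlink analysis.* The reduction yields a single identity. Three substitutions in it give the association and serving distance laws, the Laplace transforms, and the coverage probability. This proves Theorem 1 of [1] together with its Lemmas 1–5, without using any of them.

## II. System Model

### A. BS Deployment

Let $\mathcal K=\{1,\dots,K\}$. The open access BSs of tier $k$ form a homogeneous PPP $\Phi_k$ of density $\lambda_k$ in $\mathbb R^2$. Its closed access BSs form a homogeneous PPP $\Phi_{k'}$ of density $\lambda_{k'}$. These $2K$ processes are independent, $\lambda_k+\lambda_{k'}>0$, and the transmit powers are $P_{k'}=P_k>0$.

### B. User Distribution

We use the description of the typical user given in [1, Section II]. The user is at the origin and belongs to a cluster around a BS of tier $i$. This cluster center is one additional open access BS, with power $P_0=P_i$, independent of the PPPs. Its distance $Y_0$ from the origin has an arbitrary density $f_{Y_0}$.

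The BSs thus fall into $2K+1$ independent *groups*, indexed by
$$\mathcal G=\{0,\;1,\dots,K,\;1',\dots,K'\}.$$
The open groups are indexed by $\mathcal K_1=\{0\}\cup\mathcal K$.

### C. Channel Model and User Association

Let $\alpha>2$ be the path loss exponent and $\delta=2/\alpha$. The power received from a BS $x$ of group $m$ is $h_xS_x$, where
$$S_x=P_m\mathcal V_x\|x\|^{-\alpha}.$$
The fading gains $h_x$ are exponential with mean one. The shadowing gains $\mathcal V_x>0$ have a common law within each group, that of a variable $\mathcal V_m$ with $\mathbb E[\mathcal V_m^\delta]<\infty$. This includes log-normal shadowing and no shadowing. All gains are independent of each other and of the locations. Put
$$\bar\lambda_m=\lambda_m\mathbb E[\mathcal V_m^\delta]\quad(m\ne0),\qquad \bar P_{jm}=(P_m/P_j)^{1/\alpha}.$$

The serving BS $x^*$ is the open access BS with the largest $S_x$. Write $S^*$ for this power, $J$ for its group, and $W=(P_J/S^*)^{1/\alpha}$ for the serving distance with shadowing absorbed. With noise power $N_0\ge0$,
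$$\mathtt{SINR}=\frac{h_{x^*}S^*}{N_0+\sum_{m\in\mathcal G}I_m},\qquad I_m=\sum_{x\text{ in group }m,\ x\ne x^*}h_xS_x .$$
On $\{J=j\}$, the terms $I_0$, $I_k$, $I_{k'}$ are those denoted by $\mathcal I_{o(j,0)}$, $\mathcal I_{o(j,k)}$, $\mathcal I_{c(k)}$ in [1].

Unless stated otherwise, all probabilities are conditional on the shadowing gain $\mathcal V_0=v_0$ of the cluster center. Its mean received power is then $P_0R_0^{-\alpha}$, where $R_0=v_0^{-1/\alpha}Y_0$ has density and tail
$$f_{R_0}(r)=v_0^{1/\alpha}f_{Y_0}(v_0^{1/\alpha}r),\qquad \bar F_{R_0}(r)=\mathbb P(Y_0>v_0^{1/\alpha}r).$$

## III. Association in an Auxiliary Network

This section constructs the auxiliary network and computes its association law. We use the marking theorem [12, Section 5.2]: if the points of a PPP of intensity $\mu$ receive i.i.d. marks of law $\nu$, the marked points form a PPP of intensity $\mu\otimes\nu$. In particular, counts of marked points are Poisson, and the marked points in disjoint sets are independent.

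### A. Strongest BS of a Group

**Lemma 1.** *Give the BSs of a group $m\neq0$ i.i.d. multipliers $M_x\ge0$, independent of the locations and shadowing gains, with $\mathbb E[M^\delta]<\infty$. For $j\in\mathcal K_1$ and $w>0$,*
$$\mathbb P\big(M_xS_x\le P_jw^{-\alpha}\text{ for all }x\in\Phi_m\big)=\exp\!\big(-\pi\bar\lambda_m\bar P_{jm}^2\,\mathbb E[M^\delta]\,w^2\big).$$

*Proof.* A BS violates the inequality exactly when $\|x\|<\bar P_{jm}(\mathcal V_xM_x)^{1/\alpha}w$. By the marking theorem, the number of such BSs is Poisson, with mean $\lambda_m$ times the expected area of a disc of this radius. ∎

For $M=1$, this mean is finite and continuous in $w$. Since $R_0$ also has a density, the serving BS exists and is unique almost surely.

### B. Auxiliary Network

For $\theta\ge0$, let $Z$ be a nonnegative random variable with
$$\mathbb P(Z\le z)=\frac1{1+\theta/z},\qquad z>0. \tag{1}$$
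Thus $Z=0$ when $\theta=0$. Define
$$G(\theta)=\mathbb E[\max(1,Z)^\delta]-1,\qquad H(\theta)=\mathbb E[Z^\delta]. \tag{2}$$
Appendix A checks that these are the two special functions of [1]:
$$G(\theta)=\frac{2\theta}{\alpha-2}\,{}_2F_1(1,1-\delta;2-\delta;-\theta),\qquad H(\theta)=\frac{\pi\delta\,\theta^\delta}{\sin\pi\delta}. \tag{3}$$

Fix a number $\theta_m\ge0$ for each group. For coverage, all of them will equal the threshold $\tau$. Letting them differ gives the individual Laplace transforms from the same calculation.

**Definition 1 (Scores).** Give each BS $x$ of group $m$ an independent mark $Z_x$ with law (1) and parameter $\theta_m$. Its *score* is
$$\max(1,Z_x)\,S_x\ \text{ if it is open},\qquad Z_xS_x\ \text{ if it is closed}.$$
An open BS is *quiet* if $Z_x\le1$, in which case its score is $S_x$. For $j\in\mathcal K_1$, let $E_j$ be the event that a quiet BS of group $j$ has the highest score in the network.

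The next lemma is the key step. Let $\mathcal F$ be the $\sigma$-field generated by the locations and shadowing gains.

**Lemma 2 (Reduction to association).** *On $E_j$, the quiet BS with the highest score is the serving BS. Moreover,*
$$\mathbf 1(J=j)\;\mathbb E\Big[e^{-\sum_m\theta_mI_m/S^*}\,\Big|\,\mathcal F\Big]=(1+\theta_j)\,\mathbb P(E_j\mid\mathcal F).$$

*Proof.* The score of an open BS $y$ is at least $S_y$. A quiet BS $x$ with the highest score therefore has $S_x\ge S_y$ for all open $y$, so it is the server. Hence $E_j$ occurs exactly when $J=j$ and no score, including that of the server, exceeds $S^*$. Since $S_x\le S^*$ for every open BS,
$$E_j=\{J=j\}\cap\{Z_xS_x\le S^*\text{ for all }x\}.$$
For $x$ in group $m$, equation (1) and $h_x\sim\exp(1)$ give
$$\mathbb P(Z_xS_x\le S^*\mid\mathcal F)=\frac1{1+\theta_mS_x/S^*}=\mathbb E\big[e^{-\theta_mh_xS_x/S^*}\mid\mathcal F\big].$$
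Multiply over all $x$, using independence given $\mathcal F$ and monotone limits of finite products. The BSs $x\ne x^*$ give the conditional expectation in the statement, and $x^*$ gives $1/(1+\theta_j)$. ∎

### C. Association Probability and Serving Distance

The event $E_j$ involves only a maximum, so Lemma 1 determines its probability. To state the result, fix $j\in\mathcal K_1$ and define
$$p_j(w)=\exp\Big(-\pi\sum_{k\in\mathcal K}\bar\lambda_k\bar P_{jk}^2w^2\Big)\times
\begin{cases}f_{R_0}(w),&j=0,\\ 2\pi\bar\lambda_jw\,\bar F_{R_0}(\bar P_{j0}w),&j\in\mathcal K.\end{cases} \tag{4}$$
For $k\in\mathcal K$, define
$$\ell_k(w,\theta)=e^{-\pi\bar\lambda_k\bar P_{jk}^2G(\theta)w^2},\qquad 
\ell_{k'}(w,\theta)=e^{-\pi\bar\lambda_{k'}\bar P_{jk}^2H(\theta)w^2}, \tag{5}$$
and for the cluster center,
$$\ell_0(w,\theta)=\frac1{\bar F_{R_0}(\bar P_{j0}w)}\int_{\bar P_{j0}w}^\infty\frac{f_{R_0}(r)\,\mathrm dr}{1+\theta(\bar P_{j0}w/r)^\alpha}. \tag{6}$$
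We set $\ell_0=1$ instead if $j=0$ or $\bar F_{R_0}(\bar P_{j0}w)=0$. Note that $\ell_m(w,0)=1$ for every $m$.

**Lemma 3.** *For every measurable $\varphi\ge0$,*
$$(1+\theta_j)\,\mathbb E[\mathbf 1(E_j)\varphi(W)]=\int_0^\infty\varphi(w)\,p_j(w)\prod_{m\in\mathcal G}\ell_m(w,\theta_m)\,\mathrm dw .$$

*Proof.* See Appendix B. ∎

## IV. Coverage Probability Analysis

We now return to the original network and read the theorem off Lemmas 2 and 3.

### A. Coverage Probability

**Definition 2 (Coverage probability).** For $\tau>0$ and $j\in\mathcal K_1$, let
$$\mathcal A_{j|v_0}=\mathbb P(J=j),\qquad \mathtt P^{(i)}_{\mathtt c,j|v_0}=\mathbb P(\mathtt{SINR}>\tau\mid J=j).$$
Let $f_{W_j}(\cdot\,|v_0)$ be the density of $W$ given $J=j$, and let
$$\mathcal L_m(s)=\mathbb E[e^{-sI_m}\mid J=j,\,W=w].$$
The total coverage probability $\mathtt P^{(i)}_{\mathtt c}$ is $\mathbb P(\mathtt{SINR}>\tau)$ with the conditioning on $\mathcal V_0$ removed. A tier with $\lambda_j=0$ never serves, and its term is omitted below.

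**Theorem 1 (Coverage probability [1]).** *For $j\in\mathcal K_1$,*
$$\mathtt P^{(i)}_{\mathtt c,j|v_0}=\int_0^\infty e^{-\tau N_0w^\alpha/P_j}\,
\mathcal L_0\Big(\frac{\tau w^\alpha}{P_j}\Big)\prod_{k=1}^K\mathcal L_k\Big(\frac{\tau w^\alpha}{P_j}\Big)\mathcal L_{k'}\Big(\frac{\tau w^\alpha}{P_j}\Big)\,f_{W_j}(w|v_0)\,\mathrm dw, \tag{7}$$
*and*
$$\mathtt P^{(i)}_{\mathtt c}=\mathbb E_{\mathcal V_0}\Big[\sum_{j=0}^K\mathcal A_{j|\mathcal V_0}\,\mathtt P^{(i)}_{\mathtt c,j|\mathcal V_0}\Big]. \tag{8}$$
*The components are given, for almost every serving distance $w$, by*
$$\mathcal A_{j|v_0}=\int_0^\infty p_j(r)\,\mathrm dr,\qquad f_{W_j}(w|v_0)=\frac{p_j(w)}{\mathcal A_{j|v_0}},\qquad \mathcal L_m\Big(\frac{\tau w^\alpha}{P_j}\Big)=\ell_m(w,\tau). \tag{9}$$

*Proof.* Multiply the identity of Lemma 2 by $\varphi(W)$, take expectations and apply Lemma 3:
$$\mathbb E\Big[\mathbf 1(J=j)\,\varphi(W)\,e^{-\sum_m\theta_mI_m/S^*}\Big]=\int_0^\infty\varphi(w)\,p_j(w)\prod_{m\in\mathcal G}\ell_m(w,\theta_m)\,\mathrm dw. \tag{10}$$
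Recall that $1/S^*=W^\alpha/P_j$ on $\{J=j\}$. We make three substitutions.

1. Take all $\theta_m=0$. Since $\varphi$ is arbitrary, this gives the first two formulas in (9).
2. Take one $\theta_m=\tau$ and the others zero. This gives the third formula in (9).
3. Take all $\theta_m=\tau$ and $\varphi(w)=e^{-\tau N_0w^\alpha/P_j}$. Given $\mathcal F$ and the other fading gains, $h_{x^*}$ is exponential, so coverage has probability $e^{-\tau(N_0+\sum_mI_m)/S^*}$. The left side of (10) is therefore $\mathbb P(J=j,\ \mathtt{SINR}>\tau)$. Dividing by $\mathcal A_{j|v_0}$ gives (7).

Summing over $j$ and averaging over $\mathcal V_0$ gives (8). ∎

**Remark 1.** Equations (7) and (8) are Theorem 1 of [1]. The formulas (9) are its Lemmas 1–5, with $y_0=v_0^{1/\alpha}r$ in (6). Two misprints in [1] are corrected here. The open access transform in its Theorem 1 should have $P_j$ in place of $P_i$, as it does in the proof there. In its Lemma 2, the factor $v_0^{1/\alpha}$ for $j=0$ belongs outside the product.

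**Remark 2.** The $\theta_m$ in (10) are arbitrary, so the joint Laplace transform of the $I_m$ given $J$ and $W$ factorizes. The conditional independence that [1] uses as an input is thus a consequence of the proof.

### B. Interference-Limited Networks

The scores also give a compact form of the result when there is no noise. Define
$$\kappa=\sum_{k\in\mathcal K}\bar P_{0k}^2\big(\bar\lambda_k(1+G(\tau))+\bar\lambda_{k'}H(\tau)\big),\qquad
\rho=\frac1\kappa\sum_{k\in\mathcal K}\bar P_{0k}^2\bar\lambda_k,$$
and $\psi(u)=\mathbb E[e^{-\pi uR_0^2}]$.

**Corollary 1.** *Let $N_0=0$ and $M=\max(1,Z)$, where $Z$ has law (1) with parameter $\tau$. Given $\mathcal V_0=v_0$, the coverage probability is*
$$\psi(\kappa)+\rho\,\mathbb E\big[1-\psi(\kappa M^{-\delta})\big].$$
*For a Thomas cluster process with variance $\sigma^2$ per coordinate, $\psi(u)=(1+2\pi\sigma^2v_0^{-\delta}u)^{-1}$. For a Matérn cluster process of radius $\mathcal R$, $\psi(u)=(1-e^{-b})/b$ with $b=\pi\mathcal R^2v_0^{-\delta}u$.*

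*Proof.* See Appendix C. ∎

**Remark 3.** Since $M\ge1$ and $\mathbb P(M=1)=1/(1+\tau)$, the expectation lies between $(1-\psi(\kappa))/(1+\tau)$ and $1-\psi(\kappa)$. These are bounds of the kind given in [1, Propositions 3 and 4]. If $Y_0$ is scaled to infinity, dominated convergence shows that coverage tends to $\rho$. This is the value for users placed independently of the BSs, in agreement with [1, Lemma 6].

## V. Comparison and Discussion

Table I compares the proof with the two directions described in Section I-A. All three treat the gains as independent marks of a PPP. The present proof needs nothing further about point processes.

**Table I: Ingredients of the three proofs**

| Task | Conditioning, as in [1] | Sum-product functional | This paper |
|---|---|---|---|
| Selecting the server | Association and distance laws, derived first | Campbell–Mecke formula | Largest of independent variables |
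| Law of the other BSs given the server | Needed | Supplied by Palm theory | Not needed |
| Interference | PGFL outside exclusion discs | PGFL with an indicator | Area of a disc |
| Origin of $G$ and $H$ | Integrals in the PGFL | Integrals in the PGFL | Moments of one variable |

The saving comes from two choices in Definition 1. Taking $\max(1,Z_x)$ merges the two ways in which an open BS can spoil a link: it may be stronger than the intended server, or it may interfere too much. Marking the server as well keeps every PPP intact. This costs only the factor $1/(1+\theta_j)$, which does not depend on the serving distance and cancels against the fraction of quiet BSs.

## VI. Conclusion

We have proved the coverage theorem of [1] in its full generality by turning coverage into association in an auxiliary network. The association law of that network follows from Poisson void probabilities. It contains the association probabilities, serving distances, Laplace transforms and coverage probability of the original network.

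Lemma 2 does not use the Poisson assumption. For other BS processes with independent Rayleigh fading, it reduces coverage in the same way to a question about the highest score, which may be useful when void probabilities are more accessible than the PGFL.

## Appendix

### A. Proof of (3)

Both sides vanish for $\theta=0$, so let $\theta>0$. By (1), $\mathbb P(Z>z)=\theta/(z+\theta)$. Integrating $\delta z^{\delta-1}\mathbb P(Z>z)$ over $(1,\infty)$ gives $G$, and integrating it over $(0,\infty)$ gives $H$. With $t=1/z$,
$$G(\theta)=\delta\theta\int_0^1\frac{t^{-\delta}}{1+\theta t}\,\mathrm dt,\qquad H(\theta)=\delta\theta\int_0^\infty\frac{t^{-\delta}}{1+\theta t}\,\mathrm dt.$$
The first integral is Euler's integral for ${}_2F_1(1,1-\delta;2-\delta;-\theta)/(1-\delta)$. The second is the beta integral $\theta^{\delta-1}\pi/\sin\pi\delta$. ∎

### B. Proof of Lemma 3

Let $u_m(w)$ be the probability that no score in group $m$ exceeds $P_jw^{-\alpha}$. By Lemma 1 and (2), for $k\in\mathcal K$,
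$$u_k(w)=e^{-\pi\bar\lambda_k\bar P_{jk}^2w^2}\,\ell_k(w,\theta_k),\qquad u_{k'}(w)=\ell_{k'}(w,\theta_{k'}). \tag{11}$$
The cluster center meets this condition exactly when $R_0\ge\bar P_{j0}w$ and $Z_0\le(R_0/(\bar P_{j0}w))^\alpha$. So, for $j\ne0$, equation (1) gives
$$u_0(w)=\bar F_{R_0}(\bar P_{j0}w)\,\ell_0(w,\theta_0). \tag{12}$$

Put $q=1/(1+\theta_j)$, the probability that a BS of group $j$ is quiet. Write the highest score among the quiet BSs of group $j$ as $P_jD^{-\alpha}$, with $D=\infty$ if there is none. The event $E_j$ occurs exactly when $D<\infty$ and no other score exceeds $P_jD^{-\alpha}$. In that case $W=D$ by Lemma 2.

For **case 1**, $j=0$, the variable $D$ has density $qf_{R_0}$ on $(0,\infty)$ and is independent of the other groups. Hence
$$\mathbb P(E_0,\,W\in\mathrm dw)=q\,f_{R_0}(w)\prod_{m\ne0}u_m(w)\,\mathrm dw. \tag{13}$$

For **case 2**, $j\in\mathcal K$, the quiet and non-quiet BSs of group $j$ have marks in disjoint sets, so they are independent. Apply Lemma 1 with the multipliers $\mathbf 1(Z\le1)$ and $Z\,\mathbf 1(Z>1)$, whose $\delta$-th moments are $q$ and $1+G(\theta_j)-q$. The first shows that $\mathbb P(D\ge w)=e^{-\pi\bar\lambda_jqw^2}$. The second gives the probability that no non-quiet BS of group $j$ scores above $P_jw^{-\alpha}$. Therefore
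$$\begin{aligned}
\mathbb P(E_j,\,W\in\mathrm dw)&=2\pi\bar\lambda_jqw\,e^{-\pi\bar\lambda_jqw^2}\cdot e^{-\pi\bar\lambda_j(1+G(\theta_j)-q)w^2}\prod_{m\ne j}u_m(w)\,\mathrm dw\\
&=q\cdot2\pi\bar\lambda_jw\prod_{m\in\mathcal G}u_m(w)\,\mathrm dw.
\end{aligned} \tag{14}$$

By (11) and (12), both (13) and (14) equal $q\,p_j(w)\prod_m\ell_m(w,\theta_m)\,\mathrm dw$. Dividing by $q$ and integrating $\varphi$ completes the proof. ∎

### C. Proof of Corollary 1

Take all $\theta_m=\tau$. By step 3 in the proof of Theorem 1, $\mathbb P(J=j,\ \mathtt{SINR}>\tau)$ is the integral of (13) or (14), divided by $q$. Since $\bar P_{jk}=\bar P_{j0}\bar P_{0k}$, we have $\prod_{m\ne0}u_m(w)=e^{-\pi\kappa\bar P_{j0}^2w^2}$. The term $j=0$ is thus $\psi(\kappa)$.

For $j\in\mathcal K$, we have $u_0(w)=\mathbb P(\bar P_{j0}w\le R_0M^{-1/\alpha})$, with $M$ independent of $R_0$. Substituting $r=\bar P_{j0}w$, the $j$-th term becomes
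$$\bar P_{0j}^2\bar\lambda_j\,\mathbb E\int_0^{R_0M^{-1/\alpha}}2\pi r\,e^{-\pi\kappa r^2}\,\mathrm dr=\frac{\bar P_{0j}^2\bar\lambda_j}{\kappa}\,\mathbb E\big[1-\psi(\kappa M^{-\delta})\big].$$
Summing over $j$ gives the formula. The expressions for $\psi$ follow because $Y_0^2$ is exponential with mean $2\sigma^2$ in the Thomas case and uniform on $[0,\mathcal R^2]$ in the Matérn case. ∎
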